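# Remote Synchronization in a Chain of Stuart-Landau Oscillators from Weak to Strong Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two oscillators linked only through a hub can lock to each other while the hub keeps its own frequency. For three Stuart-Landau units, the known condition for this effect comes from second-order phase reduction and requires weak coupling. We prove a refined form of that condition, with an error bound uniform in the hub detuning $\Delta$. For large $\Delta$, we then follow remote synchrony over the whole range of the coupling strength $\varepsilon$, up to complete synchrony. At strong coupling a third mechanism takes over, namely competition between normal modes. For $\sqrt\Delta\ll\varepsilon\ll\Delta$ it locks the peripheral units when their frequencies differ by less than $\sqrt2\,\varepsilon^2/\Delta$, whatever their non-isochronicity. In-phase remote synchrony turns into complete synchrony at $\varepsilon=\Delta/\sqrt{14}$, while an anti-phase state survives up to $\varepsilon\approx0.323\,\Delta$.

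## I. Introduction

Remote synchrony (RS) is the locking of oscillators that share no link and communicate through a hub that does not lock to them. Bergner et al. [1] found it in stars of Stuart-Landau (SL) oscillators. It also occurs in complex networks [2] and in phase models with a phase shift [3,4].

Kumar and Rosenblum [5] derived an analytical condition for RS in a chain of three non-identical SL units. Using the second-order phase reduction of Ref. [6], they traced RS to two mechanisms: non-isochronicity and an indirect coupling carried by the hub's amplitude. Von der Gracht, Nijholt, and Rink [7] gave a rigorous reduction method and used it to prove RS in a three-unit chain at second order. High-order reduction has since been developed further [8,9]. All these reductions expand in the coupling strength. They do not describe RS at strong coupling or its transition to complete synchrony (CS). The condition of Ref. [5] also gives a locking range of zero width where its two mechanisms cancel.

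Here we remove the weak-coupling restriction for a strongly detuned hub and recover the condition of Ref. [5] as a limiting case. We use known tools: the parametrization method [7], the theory of two reactively coupled oscillators [10–12], mode competition [13,14], and planar Lotka-Volterra dynamics [15]. To our knowledge, the resulting conditions for RS are new.

Section II introduces the model and an exact change of variables. Section III states the conditions for RS in three ranges of coupling, and Section IV evaluates them. Section V summarizes the findings and their limits. The proofs are in the Appendices.

## II. Remote synchrony in coupled Stuart-Landau oscillators

### A. Model and the known condition

We study the chain $1\leftrightarrow2\leftrightarrow3$ of Ref. [5], with natural frequencies $\omega_n$ and non-isochronicity $\alpha$. Units 1 and 3 are the leaves. Put $\delta=(\omega_1-\omega_3)/2$ and $\Delta=\omega_2-(\omega_1+\omega_3)/2$. In the frame rotating at the mean leaf frequency,

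$$
\begin{aligned}
\dot A_{1,3}&=\pm i\delta A_{1,3}+f(A_{1,3})+\varepsilon A_2,\\
\dot A_2&=i\Delta A_2+f(A_2)+\varepsilon(A_1+A_3),
\end{aligned}\tag{1}
$$

where $f(A)=\beta(1-|A|^2)A$ and $\beta=1+i\alpha$. We take $\varepsilon>0$, $\Delta>0$, and $\delta\ge0$. Other signs follow by changing the sign of $A_2$, by complex conjugation, and by exchanging the leaves.

Let $\gamma_{1n}=\arg A_1-\arg A_n$. A trajectory exhibits RS if $\gamma_{13}$ is bounded and $\gamma_{12}$ is not. It exhibits CS if both are bounded. An *RS cycle* is a periodic solution of the equations for amplitudes and phase differences on which $\gamma_{12}$ makes one turn per period and $\gamma_{13}$ makes none.

Two combinations of parameters govern the problem:

$$
\kappa=\varepsilon/\Delta,\qquad g=\varepsilon^2/\Delta .
$$

In this notation, and to leading order in $\delta$, the condition of Ref. [5] is

$$
\delta\le|P|,\qquad P=g\left[\alpha+\frac{(1+\alpha^2)\Delta}{4+\Delta^2}\right].\tag{2}
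$$

### B. Separating the hub from the leaves

For $a=(a_1,a_2,a_3)$, define $E=\mathrm{diag}(0,1,0)$, $Z=\mathrm{diag}(1,0,-1)$, and

$$
Ga=(a_2,\,a_1+a_3,\,a_2),\qquad Ka=i(-a_2,\,a_1+a_3,\,-a_2).
$$

These matrices satisfy $iEK+G=iKE$. Hence the substitution $A=Ta$ with $T=I+\kappa K$, invertible for $\kappa<1/\sqrt2$, turns Eq. (1) exactly into

$$
\dot a=i\Delta Ea+T^{-1}\left[gGKa+i\delta ZTa+f(Ta)\right].\tag{3}
$$

Here $f$ acts componentwise. The coupling now enters only through $\kappa$ and $g$, and $\Delta$ appears only in the rotation of the hub.

Setting $\kappa=0$ in Eq. (3) decouples the hub, $\dot a_2=i(\Delta-2g)a_2+f(a_2)$, and leaves a reactively coupled pair:

$$
\dot a_{1,3}=\pm i\delta a_{1,3}+f(a_{1,3})+ig(a_1+a_3).\tag{4}
$$

With $W=|a_1|^2+|a_3|^2$, $\ell=\ln|a_1/a_3|$, and $\vartheta=\arg(a_1/a_3)$, Eq. (4) reads

$$
\begin{aligned}
\dot W&=W\left[2-W(1+\tanh^2\ell)\right],\\
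\dot\ell&=-W\tanh\ell+2g\cosh\ell\,\sin\vartheta,\\
\dot\vartheta&=2\delta-\alpha W\tanh\ell-2g\sinh\ell\,\cos\vartheta .
\end{aligned}\tag{5}
$$

## III. Theoretical analysis of the dynamics

We treat in turn small, finite, and large $g$.

### A. Small effective coupling

For small $g$, the leaves' phase difference $\psi$ approximately obeys

$$
\dot\psi=2\left[\delta-P\sin\psi-Q\sin2\psi\right],\qquad Q=\tfrac12(1+\alpha^2)g^2 .\tag{6}
$$

The maximum of $P\sin\psi+Q\sin2\psi$ is

$$
\delta_0=\frac{(\Sigma+3|P|)^{3/2}}{4\sqrt{2(\Sigma+|P|)}},\qquad \Sigma=\sqrt{P^2+32Q^2}.\tag{7}
$$

**Theorem 1.** *Fix $\Delta_0>0$ and a bound on $|\alpha|$. There are constants $g_0,C>0$ and a neighborhood of the torus $|A_1|=|A_2|=|A_3|=1$ with the following property. Let $\Delta\ge\Delta_0$, $g\le g_0$, $\delta\le\sqrt g$, and $\mathcal E=C(g\delta_0+g^2/\Delta)$. Every trajectory starting in the neighborhood exhibits RS if $\delta<\delta_0-\mathcal E$. None does if $\delta>\delta_0+\mathcal E$.*

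The proof is in Appendix A. At fixed $\Delta$, the theorem proves condition (2) in both directions, with error $O(\varepsilon^4)$.

Since $\delta_0\ge Q$, the relative error of Eq. (7) is $O(g+1/\Delta)$, uniformly for bounded $\alpha$. This includes the curve $P=0$, where condition (2) excludes RS for every $\delta>0$. For large $\Delta$ and small $g$, the locking range on that curve stays open, with $\delta_0=Q$. The theorem does not require $\varepsilon$ to be small.

### B. Finite effective coupling

When $g$ is of order one, the leaves' amplitudes depart from unity by a finite amount. The RS cycles can still be found to all orders in $g$. For $-1<z<1$, real $\zeta$, and $u=z^2$, set

$$
g^2=\frac{(1-u)(u+\zeta^2)}{(1+u)^2},\qquad \delta=\frac{z(\alpha+\zeta)}{1+u},\tag{8}
$$

and

$$
\begin{aligned}
h_1&=(1+u)\zeta^2+\alpha(1-u)^2\zeta-u(1-3u),\\
h_2&=(1-3u)\zeta^2+\alpha(1-u)^2\zeta+(2-u)(1-5u+2u^2).
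\end{aligned}\tag{9}
$$

**Theorem 2.** *Fix $\alpha$, $g>0$, and $\delta$.*

*(i) If Eqs. (8) have a solution with $h_1>0$ and $h_2>0$, the chain has a stable RS cycle for all large $\Delta$.*

*(ii) If they have no solution with $h_1\ge0$ and $h_2\ge0$, then for any $L>1$ and all large $\Delta$ there is no stable RS cycle with $1/L\le|A_n|\le L$.*

The proof is in Appendix B. Both $h_1$ and $h_2$ are quadratic in $\zeta$, so the borders are explicit parametric curves.

### C. Large effective coupling

For large $g$, the linear part of Eq. (1) dominates. In the variables $(A_1,A_2/i,A_3)$ it equals $iH$, with

$$
H=\begin{pmatrix}\delta&\varepsilon&0\\-\varepsilon&\Delta&-\varepsilon\\0&\varepsilon&-\delta\end{pmatrix}.
$$

The eigenvalues of $H$ solve

$$
(\mu-\Delta)(\mu^2-\delta^2)+2\varepsilon^2\mu=0.\tag{10}
$$

Suppose that $\delta<\Delta$ and that the roots $\mu_d<\mu_b<\mu_h$ are real. We call the corresponding modes dark, bright, and hub. The leaves move in anti-phase in the dark mode and in phase in the other two.

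The real eigenvectors $v^k$ can be normalized so that

$$
(v_1^k)^2-(v_2^k)^2+(v_3^k)^2=s_k,\qquad s_d=s_b=1,\quad s_h=-1 .
$$

Put $m_k=v_1^kv_3^k$ and $e_k=(v_2^k)^2$, and expand $(A_1,A_2/i,A_3)=\sum_kc_kv^k$. After averaging, the intensities $p_k=|c_k|^2$ obey

$$
\dot p_k=2p_k\Big(1-\sum_lM_{kl}p_l\Big),\tag{11}
$$

$$
M_{kk}=s_k+2e_k-2s_km_k^2,\qquad M_{kl}=-4s_km_km_l\quad(k\ne l).\tag{12}
$$

The parameter $\alpha$ has dropped out.

All linear growth rates in Eq. (11) are equal. The ratios $\xi_k=p_k/p_h$ therefore satisfy a closed planar system in the time $d\tau=2p_h\,dt$:

$$
\xi_b'=\xi_b(r_b-q_b\xi_b-w_b\xi_d),\qquad \xi_d'=\xi_d(r_d-w_d\xi_b-q_d\xi_d).\tag{13}
$$

Its coefficients are

$$
r_k=M_{hh}-M_{kh},\quad q_k=M_{kk}-M_{hk},\quad w_b=M_{bd}-M_{hd},\quad w_d=M_{db}-M_{hb}.
$$

Define $\sigma_B=r_dq_b-r_bw_d$ and $\sigma_D=r_bq_d-r_dw_b$. Three equilibria matter:

| State | Location | Stable when |
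|---|---|---|
| B | $\xi_b=r_b/q_b$, $\xi_d=0$ if $q_b>0$; the bright mode alone if $q_b<0$ | $\sigma_B<0$ |
| D | $\xi_b=0$, $\xi_d=r_d/q_d$ | $\sigma_D<0$ |
| BD | $(\xi_b,\xi_d)=(\sigma_D,\sigma_B)/(q_bq_d-w_bw_d)$ | $\sigma_B>0$ and $\sigma_D>0$ |

We say that oscillator $n$ *follows* mode $k$ if $|v_n^k|\sqrt{p_k}$ exceeds the sum of the other two such terms.

**Theorem 3.** *Fix $\alpha$. Take a sequence of parameters along which the vectors $v^k$ converge and*

$$
\Gamma=\min\{\mu_b-\mu_d,\ \mu_h-\mu_b,\ |\mu_d+\mu_h-2\mu_b|\}\to\infty .
$$

*Assume that the limiting coefficients satisfy $M_{bb}>0$, $\max(q_b,w_d)>0$, and $q_b\sigma_B\sigma_D\ne0$.*

*(i) For large $\Gamma$, each stable state in the table corresponds to an attracting invariant torus of Eq. (1).*

*(ii) For each initial condition outside a set of measure zero, the trajectory converges to one of these tori once $\Gamma$ is large enough.*

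*(iii) On such a torus, two oscillators that follow the same mode have a bounded phase difference. Two that follow different modes have an unbounded one.*

The proof is in Appendix C. It follows that the state B (with $k=b$ and $q_b>0$) or D (with $k=d$) is a stable RS state if

$$
\sigma_{B}<0\ \text{ or }\ \sigma_D<0\ \text{ respectively, and }\quad
\max_{j=1,3}\left(\frac{v_j^h}{v_j^k}\right)^2<\frac{r_k}{q_k}<\frac{e_h}{e_k}.\tag{14}
$$

This condition replaces Eq. (2) at strong coupling. Evaluating it requires only the roots of the cubic (10).

The mechanism differs from the two identified in Ref. [5]. The bright and dark modes draw on the same gain, that of the leaves. If they overlap enough, one extinguishes the other, and the leaves share the frequency of the survivor. The hub stays asynchronous as long as its own mode dominates its motion.

## IV. Results

### A. Width of the locking range

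Let $\kappa\to0$ and $g\to\infty$ at fixed $\delta/g$. By Eqs. (3) and (4), the eigenvectors tend to

$$
v^h=(0,1,0),\quad v^b=(\cos\theta,0,\sin\theta),\quad v^d=(-\sin\theta,0,\cos\theta),
$$

where $\tan2\theta=g/\delta$ and $0<\theta\le\pi/4$. The gap is $\Gamma\simeq2\sqrt{g^2+\delta^2}$.

With $y=g^2/(g^2+\delta^2)$, we find $r_k=1$, $q_k=1-y/2$, and $w_k=y$. Hence $\sigma_B=\sigma_D=1-3y/2$.

- For $y>2/3$, both B and D are stable and satisfy Eq. (14).
- For $y<2/3$, only BD is stable, and $\xi_b=\xi_d$. Leaf 1 follows the bright mode and leaf 3 the dark one, so RS is absent.

Thus, for $\sqrt\Delta\ll\varepsilon\ll\Delta$, almost every initial condition leads to RS below the threshold

$$
|\omega_1-\omega_3|=\sqrt2\,\frac{\varepsilon^2}{\Delta},\tag{15}
$$

and almost none does above it. For isochronous units, condition (2) underestimates this threshold by the factor $\Delta/\sqrt2$. For $|\alpha|>1/\sqrt2$, it overestimates it.

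Theorem 2 describes the crossover. For large $g$, Eq. (8) makes $|\zeta|$ large, so $h_1>0$. The inequality $h_2>0$ becomes $u<\frac13+\frac{4\alpha}{27\zeta}+O(g^{-2})$, and

$$
\delta=g\sqrt{\frac{u}{1-u}}+\frac{\alpha\sqrt u\;\mathrm{sgn}\,\zeta}{1+u}+O(1/g).
$$

The largest admissible detuning is therefore

$$
\delta=\frac g{\sqrt2}+\frac{|\alpha|}{\sqrt3}+O(1/g),\tag{16}
$$

which matches Eq. (15). Non-isochronicity sets the leading term at weak coupling but gives only a correction at strong coupling.

### B. Transition to complete synchrony

Now let $\Delta\to\infty$ with $\delta/\Delta\to0$ and fixed $\kappa<1/3$. Define $x\in(0,1/2)$ by $\kappa^2=x/[2(1+x)^2]$. In the limit, $(\mu_d,\mu_b,\mu_h)/\Delta=(0,x,1)/(1+x)$, so $\Gamma\to\infty$. The eigenvectors are

$$
v^d=\frac{(-1,0,1)}{\sqrt2},\qquad v^b=\frac{(1,\sqrt{2x},1)}{\sqrt{2(1-x)}},\qquad v^h=\frac{(\sqrt x,\sqrt2,\sqrt x)}{\sqrt{2(1-x)}} .
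$$

Up to the common factor $(1-x)^{-2}$, Eq. (12) gives $M_{bb}=\frac12-x^2$ and

$$
\begin{aligned}
r_b&=1+x-\tfrac12x^2,& q_b&=\tfrac12-x-x^2,& w_b&=1-x^2,\\
r_d&=1-x+\tfrac12x^2,& q_d&=\tfrac12(1-x^2),& w_d&=1-2x .
\end{aligned}
$$

State B is always stable, because $q_b<w_d/2$, $w_d>0$, and $0<r_d<r_b$. Its leaves follow the bright mode, since $r_b/q_b>1$ whenever $q_b>0$. Its hub follows the hub mode if

$$
q_b-xr_b=\tfrac12(1+x)(1-5x+x^2)>0 .
$$

Equality means $(1+x)^2=7x$, that is, $\kappa^2=1/14$. Beyond this point all three units follow the bright mode. The hub mode itself dies out at $q_b=0$, where $x=(\sqrt3-1)/2$.

For state D we have $\sigma_D=q_d(-1+3x-\frac32x^2)$, so D is stable for $x<1-1/\sqrt3$. The remaining inequalities in Eq. (14) reduce to $x<2/3$ and always hold.

The three transitions occur at

$$
\kappa_1^2=\frac1{14},\qquad \kappa_2^2=\frac{3\sqrt3-5}{2},\qquad \kappa_3^2=\frac{27-\sqrt3}{242}.\tag{17}
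$$

For every $\alpha$, almost every initial condition leads to one of the following states.

| Coupling $\varepsilon/\Delta$ | Attractors |
|---|---|
| $0$ to $\kappa_1\approx0.267$ | in-phase RS; anti-phase RS |
| $\kappa_1$ to $\kappa_2\approx0.313$ | CS with beating amplitudes; anti-phase RS |
| $\kappa_2$ to $\kappa_3\approx0.323$ | CS with constant amplitudes; anti-phase RS |
| $\kappa_3$ to $1/3$ | CS with constant amplitudes |

Kumar and Rosenblum reported a window of RS between regions of CS near $\varepsilon=0.5$ for $\Delta\approx1.64$, that is, at $\kappa\approx0.30$. This value lies in our coexistence interval. Their detuning is not large, however, so the agreement is only suggestive.

### C. Stars

The in-phase transition extends to a hub with $N\ge2$ identical leaves, each link having strength $\varepsilon$. Now $\kappa^2=x/[N(1+x)^2]$, and we take $x<1/(2N)$. The bright and hub modes have leaf and hub components $(1/\sqrt N,\sqrt x)$ and $(\sqrt{x/N},1)$, each divided by $\sqrt{1-x}$. The $N-1$ dark modes have zero frequency.

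The averaging of Appendix C and the Lemma of Appendix B apply unchanged. Up to the factor $(1-x)^{-2}$, Eq. (C2) gives

$$
M_{bb}=\frac1N-x^2,\qquad M_{hh}=1-\frac{x^2}N,\qquad M_{hb}=-M_{bh}=2x\Big(1-\frac1N\Big).
$$

Hence $q_b>0$ and $\xi_b=r_b/q_b>N$.

A small dark amplitude grows at the rate $1-2\langle|A_{\rm leaf}|^2\rangle$, where $\langle|A_{\rm leaf}|^2\rangle=p_h(\xi_b+x)/[N(1-x)]$ and $1/p_h=M_{hh}+M_{hb}\xi_b$. This rate is negative when $2\xi_b(1-Nx)>N-2x+x^2$, which holds in our range. So B is stable.

The hub follows its own mode when $N(q_b-xr_b)=(1+x)[1-(3N-1)x+x^2]$ is positive. This expression changes sign within our range. For large $\Delta$, in-phase RS therefore turns into CS at

$$
\varepsilon\simeq\frac{\Delta}{\sqrt{N(3N+1)}} .\tag{18}
$$

## V. Conclusions

We have followed RS in the SL chain from weak coupling to complete synchrony. The condition of Ref. [5] is the weak-coupling end of this picture, and it now has a rigorous error bound. At strong coupling, mode competition governs RS. It yields thresholds that do not depend on non-isochronicity, bistability of in-phase and anti-phase RS, and coexistence of RS with CS.

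Theorem 1 holds for every hub detuning bounded away from zero, whereas Theorems 2 and 3 are asymptotic in $\Delta$. The case where $\varepsilon$ and $\Delta$ are both of order one remains open. Theorem 2 concerns RS cycles and does not exclude modulated or chaotic RS outside their domain. Theorem 3 concerns initial conditions that stay bounded as $\Delta$ grows.

## Appendix A: Proof for small effective coupling

**Reduction.** We apply the parametrization method [7] to Eq. (3), treating $\lambda=(\kappa,g,\delta)$ as three independent small parameters. Under the hypotheses, $|\lambda|=O(\sqrt g)$. Writing $a_n=e^{\beta\rho_n+i\varphi_n}$ gives

$$
\dot\rho_n=1-e^{2\rho_n}+U_n,\qquad\dot\varphi_n=\Delta E_{nn}+V_n .
$$

The functions $U$ and $V$ are analytic, vanish at $\lambda=0$, and do not contain $\Delta$. Their Taylor coefficients in $(\rho,\lambda)$ are trigonometric polynomials in the phase differences.

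We seek an approximate invariant torus

$$
\rho=R(\phi),\qquad\varphi=\phi+\Phi(\phi),\qquad\dot\phi_n=\Delta E_{nn}+F_n(\psi),\qquad\psi=\phi_1-\phi_3 .
$$

Here $R$, $\Phi$, and $F$ are polynomials of degree five in $\lambda$ without constant term. Their coefficients at each monomial satisfy equations of the form

$$
(\Delta\partial_{\phi_2}+2)\hat R=\hat U,\qquad\Delta\partial_{\phi_2}\hat\Phi+\hat F=\hat V,
$$

where $\hat U$ and $\hat V$ are trigonometric polynomials known from lower degrees. We take $\hat F$ to be the $\phi_2$-average of $\hat V$, which depends only on $\psi$, and choose $\hat\Phi$ with zero average.

The divisors are $2+ij\Delta$ for integer $j$, and $ij\Delta$ for $j\ne0$. All coefficients are therefore bounded uniformly for $\Delta\ge\Delta_0$. The terms carrying the factor $\Delta$ have degree at most five and are matched exactly, so the remainder is uniformly $O(|\lambda|^6)$.

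Now put $\rho=R(\phi)+\eta$. The exact equations become

$$
\dot\eta_n=1-e^{2\eta_n}+O(|\lambda||\eta|+|\lambda|^6),\qquad\dot\phi_n=\Delta E_{nn}+F_n(\psi)+O(|\eta|+|\lambda|^6).
$$

Every trajectory that starts with small $\eta$ eventually has $\eta=O(g^3)$. From then on, $\dot\psi=F_1-F_3+O(g^3)$.

Equation (3) is invariant under $(\kappa,a_2)\to(-\kappa,-a_2)$, so $F$ is even in $\kappa$. At $\kappa=g=0$ we have $F_1-F_3=2\delta$ exactly. Since $\kappa^2=g/\Delta$,

$$
\dot\psi=2\delta+gG_1(\psi)+\kappa^2G_2(\psi)+g^2G_3(\psi)+O(g\delta+g^2/\Delta+g^3).\tag{A1}
$$

**The terms $gG_1+\kappa^2G_2$.** Together they form the $\varepsilon^2$ term at fixed $\Delta$ and $\delta=0$. On the torus, write $A_n=e^{i\phi_n}+\varepsilon A_n^{(1)}+\dots$ and put $S=e^{i\phi_1}+e^{i\phi_3}$. The hub's correction satisfies

$$
\Delta\partial_{\phi_2}A_2^{(1)}=(i\Delta-\beta)A_2^{(1)}-\beta e^{2i\phi_2}\bar A_2^{(1)}+S .
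$$

Its solution is $A_2^{(1)}=\chi S+\chi'\bar Se^{2i\phi_2}$, with

$$
\chi=\frac{\alpha+\Delta+i}{\Delta(2-i\Delta)},\qquad\chi'=-\frac{\beta\bar\chi}{\beta+i\Delta}.
$$

For a leaf, $A_j^{(1)}e^{-i\phi_j}$ is a function of $\phi_2-\phi_j$, the same for both leaves. The symmetry in $\kappa$ excludes the homogeneous solutions, which are $ie^{i\phi_n}$ times a real function of $\psi$.

The phase $\arg A_j-\alpha\ln|A_j|$ of a leaf changes at the rate $\varepsilon\,\mathrm{Im}(\bar\beta A_2/A_j)$. Averaging this rate over $\phi_2$ gives

$$
F_j=\varepsilon^2\,\mathrm{Im}(\bar\beta\chi Se^{-i\phi_j})+\varepsilon^2\,\mathrm{const}+O(\varepsilon^3),
$$

with the same constant for both leaves. Hence

$$
gG_1+\kappa^2G_2=-2\varepsilon^2\,\mathrm{Re}(\bar\beta\chi)\sin\psi=-2P\sin\psi .
$$

**The term $g^2G_3$.** Set $\kappa=\delta=0$, so that Eqs. (5) apply with $\psi=\vartheta-\alpha\ell$. They give

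$$
\dot\psi=-2g\sinh\ell\cos\vartheta-2\alpha g\cosh\ell\sin\vartheta,\qquad\ell=g\sin\psi+O(g^2).
$$

Substituting $\vartheta=\psi+\alpha\ell$ yields $G_3=-(1+\alpha^2)\sin2\psi$. Thus Eq. (A1) is Eq. (6) with an error term.

**Conclusion.** The function $P\sin\psi+Q\sin2\psi$ has range $[-\delta_0,\delta_0]$, and $g^3\le2g\delta_0$. Choose $C$ large compared with the constant in Eq. (A1), and $g_0$ small.

If $\delta<\delta_0-\mathcal E$, then eventually $\dot\psi<0$ at the maxima of this function and $\dot\psi>0$ at its minima. So $\psi$ is bounded. If $\delta>\delta_0+\mathcal E$, then eventually $\dot\psi$ exceeds a positive constant.

Finally, $\arg A_n-\phi_n$ is bounded, and eventually $\dot\phi_2-\dot\phi_1=\Delta+O(\sqrt g)>0$. So $\gamma_{13}$ is bounded exactly when $\psi$ is, and $\gamma_{12}$ is unbounded. ∎

## Appendix B: Proof for finite effective coupling

We use the persistence theorem [16]. If a diffeomorphism has a compact normally attracting invariant manifold, then every $C^1$-close map has a nearby invariant manifold. The latter attracts a fixed neighborhood and is its maximal invariant set. We need a version that is uniform in the fast frequencies.

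**Lemma.** *Consider $\dot X=i\Lambda X+Y(X)+\mathcal R(X)$, with $\Lambda$ real and diagonal. Let $Y$ commute with a fixed torus group $\mathbb T$ of diagonal unitary matrices that contains all $e^{i\Lambda t}$ and the common phase shifts. Let $\mathcal R$ commute with common phase shifts. Suppose that a $\mathbb T$-orbit $\mathcal O$ is invariant and transversally linearly stable for $\dot X=Y(X)$, and let $\mathcal K$ be a compact subset of its basin.*

*If $\mathcal R$ is sufficiently $C^1$-small on a sufficiently large ball, the system has an invariant torus near $\mathcal O$ that attracts $\mathcal K$. This torus is invariant under common phase shifts. The required smallness does not depend on $\Lambda$.*

*Proof.* Passing to the variable $e^{-i\Lambda t}X$ removes the linear term and preserves both $Y$ and the norm of $\mathcal R$. Over any fixed time, the flow is therefore $C^1$-close to $e^{i\Lambda t}\Psi^t$, where $\Psi^t$ is the flow of $Y$.

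The maps $O\Psi^1$ with $O\in\mathbb T$ form a compact family, and $\mathcal O$ is normally attracting for each of them. By compactness, the persistence theorem applies with one tolerance to the whole family. The resulting torus is invariant under the flow and under phase shifts, by maximality. The set $\mathcal K$ enters its basin within a fixed time. ∎

**Equilibria of the pair.** In Eqs. (5), put $z=\tanh\ell$ and $\zeta=2g\cosh\ell\cos\vartheta/W$. The equilibrium conditions become

$$
W=\frac2{1+u},\qquad(g\sin\vartheta,\,g\cos\vartheta)=\frac{\sqrt{1-u}}{1+u}\,(z,\zeta),\qquad\delta=\frac{z(\alpha+\zeta)}{1+u}.
$$

So equilibria correspond one-to-one to solutions of Eqs. (8). In the variables $(\ln W,\ell,\vartheta)$, the Jacobian is $W$ times

$$
\begin{pmatrix}-(1+u)&-2z(1-u)&0\\-z&2u-1&\zeta\\-\alpha z&-\alpha(1-u)-\zeta&u\end{pmatrix}.
$$

This matrix has the characteristic polynomial $\nu^3+b_1\nu^2+b_2\nu+b_3$, with

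$$
b_1=2(1-u)>0,\qquad b_2=1-5u+u^2+\zeta^2+\alpha(1-u)\zeta,\qquad b_3=h_1 .
$$

Expanding gives $b_1b_2-b_3=h_2$. By the Routh-Hurwitz criterion, the equilibrium is linearly stable exactly when $h_1,h_2>0$. It has an eigenvalue with positive real part if either is negative.

**Part (i).** At fixed $g$, we have $\kappa=\sqrt{g/\Delta}\to0$. Equation (3) differs from its $\kappa=0$ version by $O(\kappa)$ in $C^1$ on bounded sets. Apply the Lemma with $\Lambda=\Delta E$, letting $\mathbb T$ rotate $(a_1,a_3)$ and $a_2$ independently.

A stable equilibrium of Eqs. (5), together with $|a_2|=1$, gives an attracting two-torus. On it, $\gamma_{13}$ is nearly constant and $\arg(a_2/a_1)$ grows at the rate $\Delta+O(1)$. Modulo the common phase, this torus is a stable RS cycle.

**Part (ii).** Suppose that stable RS cycles with the stated bounds exist along a sequence $\Delta\to\infty$. Their periods are $O(1/\Delta)$, so $(W,\ell,\vartheta,|a_2|)$ varies by $O(1/\Delta)$ along each of them.

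Averaging the equations over one period shows that a subsequence converges to an equilibrium of Eqs. (5), with $|a_2|=1$. By assumption, this equilibrium has an eigenvalue with positive real part.

The coefficients of the variational equation along the cycles converge uniformly to a constant block-triangular matrix with that eigenvalue. Taking a whole number of periods of total length close to one, we obtain a Floquet multiplier outside the unit circle. This contradicts stability. ∎

## Appendix C: Proof for large effective coupling

**Normal modes.** Let $J=\mathrm{diag}(1,-1,1)$. Since $JH$ is symmetric, the eigenvectors are $J$-orthogonal. Assume $\delta>0$; the case $\delta=0$ follows by continuity.

The signs of the terms in Eq. (10) confine its real roots to $(-\delta,0)\cup(\delta,\Delta)$. The first interval contains an odd number of roots, and the three roots sum to $\Delta$. Hence $-\delta<\mu_d<0$ and $\delta<\mu_b<\mu_h<\Delta$.

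The eigenvalues are the zeros of

$$
\Xi(\mu)=\mu-\Delta+\frac{\varepsilon^2}{\mu-\delta}+\frac{\varepsilon^2}{\mu+\delta}.
$$

The eigenvector $\left(\frac{\varepsilon}{\mu-\delta},1,\frac{\varepsilon}{\mu+\delta}\right)$ has $J$-norm $-\Xi'(\mu)$. Since $\Xi$ is convex for $\mu>\delta$, we get $s_b=1$ and $s_h=-1$. The signature of $J$ then gives $s_d=1$. Moreover, $m_d<0<m_b,m_h$.

From $\Xi(\mu_b)=0$ we get $\Delta>\mu_b+\varepsilon^2/\mu_b\ge2\varepsilon$. The relation $(\Delta-\mu_d)v_2^d=\varepsilon(v_1^d+v_3^d)$, together with $m_d<0$, then yields $4e_d\le1+e_d$. Thus $|m_d|\le(1+e_d)/2\le2/3$. The normalization also gives $m_h\le(e_h-1)/2$. With Eq. (12), these bounds imply

$$
M_{hh}\ge1,\quad r_b\ge1,\quad r_d\ge2e_h-1-\tfrac43(e_h-1)\ge1,\quad q_d\ge M_{dd}\ge\tfrac19,\quad w_b\ge0 .\tag{C1}
$$

**Averaging.** In mode variables, Eq. (1) is exactly

$$
\dot c_k=i\mu_kc_k+\beta c_k-\beta s_k\sum_{l,l',l''}\Big(\sum_nJ_{nn}v_n^kv_n^lv_n^{l'}v_n^{l''}\Big)c_lc_{l'}\bar c_{l''}.
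$$

The frequency mismatch $\mu_l+\mu_{l'}-\mu_{l''}-\mu_k$ of a cubic term vanishes if $\{l,l'\}=\{l'',k\}$. Otherwise its modulus is at least $\Gamma$.

We remove each term of the second kind by a cubic near-identity substitution. Its coefficient is that of the term divided by $i$ times the mismatch. Up to a remainder that is $O(1/\Gamma)$ in $C^1$ on bounded sets, we obtain

$$
\dot c_k=i\mu_kc_k+\beta c_k\Big(1-\sum_lM_{kl}|c_l|^2\Big),
$$

$$
M_{kk}=s_k\sum_nJ_{nn}(v_n^k)^4,\qquad M_{kl}=2s_k\sum_nJ_{nn}(v_n^kv_n^l)^2\quad(k\neq l).\tag{C2}
$$

Since $M$ is real and $\mathrm{Re}\,\beta=1$, Eq. (11) follows. Squaring the normalization and the orthogonality relation $v_2^kv_2^l=v_1^kv_1^l+v_3^kv_3^l$ turns Eq. (C2) into Eq. (12). From now on we use the limiting values of $M$ and absorb the difference into the remainder.

**Global dynamics of the intensities.** We have $M_{kh}=-M_{hk}$ for $k\ne h$, $M_{bd}=M_{db}\ge0$, and positive diagonal entries. Hence $\sum_{k,l}M_{kl}p_kp_l\ge\sum_kM_{kk}p_k^2$. Along every nonzero solution of Eq. (11), the total intensity therefore stays bounded and bounded away from zero.

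In the planar system (13), the origin is a source by Eq. (C1). The transverse eigenvalue at D is $\sigma_D/q_d$. For $q_b>0$, the one at B is $\sigma_B/q_b$. The state BD lies in the open quadrant exactly when $\sigma_B\sigma_D>0$. Its Jacobian has determinant $\xi_b\xi_d(q_bq_d-w_bw_d)$ and trace $-q_b\xi_b-q_d\xi_d$. So BD is a sink if both $\sigma$'s are positive and a saddle if both are negative.

*Case $q_b>0$.* Trajectories of Eq. (13) are bounded, since $w_b\ge0$ and $q_d>0$. Dividing the vector field by $\xi_b\xi_d$ gives the negative divergence $-q_b/\xi_d-q_d/\xi_b$. This excludes periodic orbits and saddle loops in the open quadrant. No loop passes through a boundary saddle, because its stable manifold lies on an axis and comes from the origin or from infinity. By the Poincaré-Bendixson theorem, every trajectory converges to an equilibrium.

*Case $q_b<0<w_d$.* Here $\sigma_B<0$, and the system is competitive. Both components of any solution of a planar competitive system are eventually monotone [15]. Since $\xi_d$ is bounded, either the trajectory converges to an equilibrium or $\xi_b\to\infty$. In the latter case it approaches the bright mode alone, $p_b=1/M_{bb}$. That state is stable, with transverse rates $2q_b/M_{bb}<0$ and $2(q_b-w_d)/M_{bb}<0$.

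At a finite equilibrium of Eq. (13), the remaining variable obeys the linear equation

$$
\frac{d}{dt}\frac1{p_h}=-\frac2{p_h}+2(M_{hh}+M_{hb}\xi_b+M_{hd}\xi_d).
$$

So $1/p_h$ converges exponentially. Its limit is positive because the total intensity is bounded.

This establishes the stability conditions in the table. It also shows that all solutions, except those on the coordinate planes and on the stable manifold of a saddle, converge to a stable state.

**Return to the chain.** Each stable equilibrium of Eq. (11) is a transversally stable orbit of the group that rotates the three $c_k$ independently. The Lemma, with $\Lambda=\mathrm{diag}(\mu_k)$, gives parts (i) and (ii).

If oscillator $n$ follows mode $k$, then near the torus $A_n/(v_n^kc_k)$ stays in a disk that excludes the origin. So $\arg A_n-\arg c_k$ is bounded. Each surviving mode satisfies $\frac{d}{dt}\arg c_k=\mu_k+O(1)$, and different $\mu_k$ differ by at least $\Gamma$. This proves part (iii). ∎

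## References

1. A. Bergner, M. Frasca, G. Sciuto, A. Buscarino, E. J. Ngamga, L. Fortuna, and J. Kurths, Phys. Rev. E **85**, 026208 (2012).
2. L. V. Gambuzza, A. Cardillo, A. Fiasconaro, L. Fortuna, J. Gómez-Gardeñes, and M. Frasca, Chaos **23**, 043103 (2013).
3. V. Vlasov and A. Bifone, Sci. Rep. **7**, 10403 (2017).
4. Y. Qin, Y. Kawano, B. D. O. Anderson, and M. Cao, *Partial exponential stability analysis of slow-fast systems via periodic averaging*, arXiv:1910.07465.
5. M. Kumar and M. Rosenblum, *Two mechanisms of remote synchronization in a chain of Stuart-Landau oscillators*, arXiv:2108.13676.
6. E. Gengel, E. Teichmann, M. Rosenblum, and A. Pikovsky, J. Phys. Complexity **2**, 015005 (2020).
7. S. von der Gracht, E. Nijholt, and B. Rink, *A parametrisation method for high-order phase reduction in coupled oscillator networks*, arXiv:2306.03320.
8. E. T. K. Mau, M. Rosenblum, and A. Pikovsky, *High-order phase reduction for coupled 2D oscillators*, arXiv:2307.14711.
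9. R. Muolo, H. Nakao, and C. Bick, *Physical and emergent nonpairwise interactions in oscillator networks: from higher-order phase reduction to coupling design*, arXiv:2609.20632.
10. R. H. Rand and P. J. Holmes, Int. J. Non-Linear Mech. **15**, 387 (1980).
11. D. G. Aronson, G. B. Ermentrout, and N. Kopell, Physica D **41**, 403 (1990).
12. M. V. Ivanchenko, G. V. Osipov, V. D. Shalfeev, and J. Kurths, Physica D **189**, 8 (2004).
13. B. van der Pol, Philos. Mag. **43**, 700 (1922).
14. W. E. Lamb, Jr., Phys. Rev. **134**, A1429 (1964).
15. J. Hofbauer and K. Sigmund, *Evolutionary Games and Population Dynamics* (Cambridge University Press, 1998).
16. N. Fenichel, Indiana Univ. Math. J. **21**, 193 (1971); M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583 (Springer, 1977).
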